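\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\bs}{\beta^*}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\begin{center}
{\LARGE\bf Support recovery without restricted strong convexity:\\[3pt]
A smoothed analysis of sparse $M$-estimation}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nonconvex penalties remove the incoherence condition from variable selection, but their theory rests on restricted strong convexity. We show that this condition can also be removed, for a general class of likelihood-type losses, once the nonzero coefficients are slightly perturbed at random. The design and the support are arbitrary. The noise need only satisfy a deterministic deviation bound, and it may depend on the coefficients in any way. Our estimator is a randomized form of forward selection that runs in polynomial time. With $k$ active variables out of $p$, its model size and its prediction error are within a factor $\mathrm{poly}(k)\exp(O(\log^{2/3}p))$ of those of best subset selection. Under a sparse eigenvalue condition, which exhaustive search also requires at a smaller order, it recovers the support exactly. We derive consequences for generalized linear models, regression with noisy or missing covariates, and sparse changes in an arbitrarily ill-conditioned Gaussian graphical model. The proof bounds the Fisher information that the procedure accumulates about each coefficient.
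\end{abstract}

\section{Introduction}

The theory of efficient variable selection has advanced by weakening its assumptions on the design. The Lasso recovers the support only under an incoherence condition~\cite{ZhaYu06,Wai09}. Loh and Wainwright~\cite{LohWai17} proved that the SCAD and MCP penalties~\cite{FanLi01,Zha10} do without it: for a range of losses, the penalized objective has a single stationary point, which is the oracle estimator. The assumption that remains is restricted strong convexity (RSC)~\cite{BicEtal09,NegEtal12}. Their paper closes by asking how widely RSC holds and what can be guaranteed when the available curvature is too small.

This assumption is not statistically necessary. Best subset selection attains a prediction error of order $k\log p/n$ on every design~\cite{RasEtal11}, and to find the support it needs only that small sets of columns be well separated from linear dependence. RSC asks for more, because it also constrains dense directions. In the worst case, the difference reflects a real computational obstruction. Finding sparse solutions is NP-hard~\cite{Nat95}, and several conditional lower bounds limit efficient estimators with sparse output~\cite{ZhaEtal14,FosEtal15,LinEtal26}; see also~\cite{BuhEtal24} for dense output. Separable penalties, convex or not, can have local minima with prediction error of order $n^{-1/2}$~\cite{ZhaEtal17}. This leaves a natural question. Does the obstruction concern typical signals on a bad design, or only exceptional ones?

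We show that it concerns only exceptional ones, up to a factor that is polynomial in $k$ and subpolynomial in $p$. The model is that of smoothed analysis~\cite{SpiTen04}. An adversary fixes the design, the support and the coefficients. Each nonzero coefficient then receives a small random relative perturbation, after which the adversary may choose the noise. We give one polynomial-time procedure that handles every loss whose Hessian is comparable to the Gram matrix of the design and varies in a Lipschitz manner. If $k$ and the other problem parameters are $p^{o(1)}$, it selects $p^{o(1)}$ variables and has prediction error $p^{o(1)}/n$. It recovers the support under a sparse eigenvalue condition of order $p^{o(1)}$. To our knowledge, no efficient method was known to give such guarantees for generalized linear models, corrupted covariates, or the Gaussian likelihood.

Most earlier ways around RSC concern least squares and assume structure in the design, such as small treewidth, few outlying eigenvalues, or few latent factors~\cite{KelEtal21,KelEtal23,KelEtal24}. Random signs have been used together with coherence bounds~\cite{CanPla09}, and perturbed coefficients have been used for learning sparse Boolean polynomials under the uniform distribution~\cite{KocEtal14}. Aigner-Horev et al.~\cite{AigEtal25} perturb the design rather than the signal. The closest work is that of Chandrasekaran, Meka and Stavropoulos~\cite{ChaEtal25}. For least squares on any design, they obtain prediction error $\mathrm{poly}(k,\log p)/\sqrt n$ when the support is uniformly random and the coefficients are arbitrary. Our model is complementary to theirs. We allow any support, treat nonlinear losses and signal-dependent noise, and obtain the fast rate and exact selection, at the cost of a larger dependence on $p$.

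Several ingredients of the procedure are borrowed. Sampling constraints and reweighting the violated ones is Clarkson's method~\cite{Cla95}. Decorrelation by conditioning on a random number of random coordinates is the pinning argument of~\cite{Mon08,BarEtal11}, and~\cite{ChaEtal25} also project out random columns. Adding noise to limit overfitting comes from adaptive data analysis~\cite{DwoEtal15,RusZou16}. The main work here is a coordinatewise bound on the information that the procedure extracts, in a form that survives a nonlinear loss and noise that depends on the signal.

Our results have two limitations. They do not cover worst-case coefficients. In addition, their constants and exponents are large, so they establish tractability rather than a practical method, and the bounds of~\cite{LohWai17} are much sharper when RSC holds.

Section~\ref{SecForm} describes the losses, the signals and the procedure. Section~\ref{SecMain} states two general theorems and three corollaries, and Section~\ref{SecDisc} lists open problems. The proofs are in the appendices.

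\paragraph{Notation:} We write $\|\cdot\|$ for the Euclidean norm of a vector, and $\|\cdot\|_{\mathrm{op}}$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the spectral, Frobenius and entrywise maximum norms of a matrix. The number of nonzero entries of $v$ is $\|v\|_0$. The letters $c,c'$ denote universal constants. Throughout, $p\ge2$ and
\[
L:=\log p,\qquad R:=\lfloor\exp(L^{1/10})\rfloor .
\]

\section{Problem formulation}\label{SecForm}

The target $\bs\in\R^p$ has an arbitrary fixed support $S$ of size $k\ge1$. The design is a fixed matrix $A\in\R^{m\times p}$ whose columns satisfy $\|a_j\|\le1$. In regression, $A=X/\sqrt n$.

\subsection{Class of signals}

\begin{assumption}\label{AsSignal}
The vector $\bs_S$ has a density $f$ whose square root lies in the Sobolev space $H^1(\R^S)$. There are $\theta,\delta\in(0,1]$ and scales $b_j\in(0,\bar b]$ such that
\[
\PP\big(|\bs_j|\le b_j\text{ for all }j\in S\big)\ge1-\delta,
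\qquad\text{and}\qquad
4b_j^2\int(\partial_j\sqrt f)^2\le\theta^{-2}\quad\text{for all }j\in S.
\]
\end{assumption}

The second condition bounds the Fisher information of each coordinate relative to its scale. The coordinates may be dependent, and their scales are unknown and may differ widely. The main example is
\[
\bs_j=\beta^\circ_j(1+\theta_0g_j),
\]
where $\beta^\circ$ is any $k$-sparse vector and the $g_j$ are independent standard Gaussians. With $t=\sqrt{2\log(2k/\delta)}$, the assumption holds for $b_j=|\beta^\circ_j|(1+\theta_0t)$ and $\theta^{-1}=\theta_0^{-1}+t$.

\subsection{Class of losses}

We consider losses of the form
\begin{equation}\label{EqnLoss}
\Ln(\beta)=\Psi(A\beta)-\ip{\gh}{\beta},
\end{equation}
where $\Psi$ is fixed and $\gh\in\R^p$ is computed from the data. We assume nothing about the joint law of $\gh$ and $\bs$.

\begin{assumption}\label{AsLoss}
The function $\Psi:\R^m\to\R$ is twice continuously differentiable. There are $\alpha\in(0,1]$ and $\kappa\ge0$ such that, for all $\eta\in\R^m$, $t\in\R$ and $j\in S$,
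\[
\alpha I\preceq\nabla^2\Psi(\eta)\preceq I,
\qquad\text{and}\qquad
\|\nabla^2\Psi(\eta+tb_ja_j)-\nabla^2\Psi(\eta)\|_{\mathrm{op}}\le\kappa|t|.
\]
\end{assumption}

The constant $\alpha$ measures curvature in the linear predictor, so it places no restriction on the correlations among the columns. For least squares, $\alpha=1$ and $\kappa=0$.

\subsection{Deviation and sparse eigenvalue conditions}

The noise enters only through the event
\begin{equation}\label{EqnDev}
\mathcal D(s,\nu):\qquad |\ip{\nabla\Ln(\bs)}{v}|\le\nu\|Av\|\quad\text{whenever }\|v\|_0\le s.
\end{equation}
On $\mathcal D(2k,\nu)$, best subset selection satisfies $\|A(\bh-\bs)\|\le2\nu/\alpha$. In the usual models, $\mathcal D(s,\nu)$ holds with high probability for $\nu$ of order $\sqrt{s\log p/n}$.

For exact selection, we also use the sparse eigenvalue
\[
\phi_s(A):=\min\{\|Av\|^2:\ \|v\|=1,\ \|v\|_0\le s\}.
\]
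Positivity of $\phi_{2k}(A)$ is what makes all $k$-sparse vectors identifiable.

A lower bound on $\phi_s(A)$ does not imply RSC. Take orthonormal vectors $f_0,\dots,f_{2s}$, let $\bar f$ be the average of $f_1,\dots,f_{2s}$, and set
\[
a_0=f_0/\sqrt2,\qquad a_j=(f_0+f_j-\bar f)/\sqrt2\quad(1\le j\le2s).
\]
For $s$-sparse $v$, we have $\|Av\|^2\ge\frac12(\sum_{j\ge0}v_j)^2+\frac14\sum_{j\ge1}v_j^2$, which gives $\phi_s(A)\ge1/(8s+4)$. However, $a_0$ is the average of the other columns, so $A$ has a null vector with $\|v\|_1\le2\|v\|$. For any design containing these columns, an RSC inequality $\|Av\|^2\ge\alpha_1\|v\|^2-\tau_1\frac{\log p}{n}\|v\|_1^2$ forces $\alpha_1\le4\tau_1\frac{\log p}{n}$. For $k>4$, this rules out the sample size condition $n\ge\tau_1k\log p/\alpha_1$ required in~\cite{LohWai17}.

\subsection{Randomized forward selection}\label{SecAlg}

The procedure maintains a set $T$ of selected columns, initially empty, and weights $w_1,\dots,w_p$, initially equal to one. Let $P_T^\perp$ be the projection orthogonal to the selected columns, and define
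\[
r_j:=P_T^\perp a_j,\qquad
u_j:=\begin{cases}r_j/\|r_j\|&\text{if }\|r_j\|>\epsilon,\\0&\text{otherwise.}\end{cases}
\]
For $j\notin T$, write $r_j=Av_j$, where $v_j$ is supported on $T\cup\{j\}$. A \emph{round at noise level $\sigma$} has three steps.
\begin{enumerate}
\item[(i)] Choose $h$ uniformly from $\{0,\dots,H-1\}$. Draw $h$ independent indices from the distribution $\bar w:=w/\|w\|_1$. Add each in turn to $T$ if its current residual has norm greater than $\epsilon$.
\item[(ii)] Let $\bh_T$ minimize $\Ln$ over vectors supported on $T$. Compute the scores $s_j:=-\ip{\nabla\Ln(\bh_T)}{v_j}/\|r_j\|$ when $u_j\ne0$, and set $s_j:=0$ otherwise.
\item[(iii)] Draw $\xi\sim N(0,I_m)$ and put $z_j:=s_j/\sigma+\ip{\xi}{u_j}$. Multiply each $w_j$ by $B^{\varphi(z_j)}$, where $\varphi(z):=\min\{1,(|z|/\tau-2)_+\}$.
\end{enumerate}
We say that column $j$ is \emph{hit} if $|z_j|\ge3\tau$, in which case its weight is multiplied by $B$.

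The rounds are grouped into stages $\ell=1,\dots,R$, with levels $\sigma_\ell=2^{-\ell}\sigma_0$. Stage $\ell$ starts with $M$ \emph{coarse rounds} at noise level $V\sigma_\ell$. It ends with one \emph{fine round} at noise level $\sigma_\ell/\sqrt q$. Here $q=\min\{q^\circ,\bar q\}$, and $q^\circ$ is a fresh random variable with $\PP(q^\circ>y)=y^{-\omega}$ for $y\ge1$. The output $\bh$ is the last fit $\bh_T$.

The tuning parameters are explicit functions of $(p,k,\alpha,\kappa,\theta,\delta,\nu)$, given in Appendix~\ref{AppParam}. The selected columns remain linearly independent. In an orthonormal basis of their span, each fit is a smooth convex problem with condition number at most $1/\alpha$. We work with real arithmetic and treat the fits as exact; fits with predictor error at most $\nu$ would change only the constants.

\section{Main statistical results and consequences}\label{SecMain}

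\subsection{Main results}

Both theorems are stated in terms of the factor
\begin{equation}\label{EqnQ}
Q:=\Big(\frac{k(1+\kappa)}{\theta\delta}\Big)^{C}\exp\big(C(\log p)^{2/3}\big),
\end{equation}
where $C$ depends only on $\alpha$. If $Q\ge p$, we replace the procedure by an unpenalized fit on a maximal linearly independent set of columns.

\begin{theorem}\label{ThmPred}
Suppose Assumptions~\ref{AsSignal} and~\ref{AsLoss} hold and $\bar b/\nu\le2^R$. The procedure uses a number of fits and arithmetic operations that is polynomial in $(m,p)$. With probability at least $1-5\delta$, either $\mathcal D(Q,\nu)$ fails or
\[
\|\bh\|_0\le Q\qquad\text{and}\qquad\|A(\bh-\bs)\|\le Q\nu .
\]
\end{theorem}

\paragraph{Remark:} The theorem assumes nothing about $A$ beyond the normalization of its columns. The range condition $\bar b/\nu\le2^R$ is mild, since $2^R$ eventually exceeds every quasi-polynomial in $p$. The probability is over $\bs$, the data and the randomness of the procedure. The data may be chosen by an adversary who knows $\bs$.

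\medskip
Let $\widehat S$ contain the $k$ largest coordinates of $\bh$ in absolute value. The oracle estimator is the minimizer of $\Ln$ over vectors supported on $S$.

\begin{theorem}\label{ThmSupp}
Under the conditions of Theorem~\ref{ThmPred}, suppose $\phi:=\phi_{Q+k}(A)>0$. With probability at least $1-5\delta$, either $\mathcal D(Q,\nu)$ fails or both of the following hold:
\begin{enumerate}
\item[(a)] $\|\bh-\bs\|\le Q\nu/\sqrt\phi$.
\item[(b)] If $\min_{j\in S}|\bs_j|>2Q\nu/\sqrt\phi$, then $\widehat S=S$, and refitting on $\widehat S$ gives the oracle estimator.
\end{enumerate}
\end{theorem}

\paragraph{Remark:} The proof is organized around the hits. Step (i) spreads the normalized residuals $u_j$ in many directions, so only a small fraction of the weight is boosted in any round. The total weight therefore stays below $ep$, and no column is hit more than $O(L^{1/3})$ times.

A true column with a large unexplained contribution can avoid being hit only if the other true columns cancel it. Cancellation requires the selected set to be adapted to the precise value of $\bs_j$, and hence requires large Fisher information about that value. The heavy tail of $q^\circ$ ensures that this information is unlikely to grow much without a hit.

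Two further effects arise for a general loss. First, the curvature of the loss depends on $\bs_j$, so the scores reveal information about $\bs_j$ even after $a_j$ has been selected. The coarse rounds keep the residual small enough for this effect to be negligible. Second, the noise may itself carry information about $\bs$. We remove it by a coupling, which is possible because the data affect the selected set only through a limited number of random draws.

\subsection{Generalized linear models}

Let $X\in\R^{n\times p}$ be a fixed matrix with rows $x_i$ and columns of norm at most $\sqrt n$. Given $\bs$, suppose the responses are independent, with means $\psi'(x_i^T\bs)$ and $1$-sub-Gaussian fluctuations. Suppose that on an interval $[-M_0,M_0]$ the function $\psi''$ is $1$-Lipschitz with values in $[\alpha,1]$, and that $\PP(\|X\bs\|_\infty\le M_0)\ge1-\delta$. Logistic regression is an example, with $\alpha=\psi''(M_0)$. We extend $\psi$ outside the interval by its quadratic Taylor polynomials at the endpoints, and use the loss
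\[
\Ln(\beta)=\frac1n\sum_{i=1}^n\big\{\psi(x_i^T\beta)-y_ix_i^T\beta\big\}.
\]

\begin{corollary}\label{CorGLM}
Suppose Assumption~\ref{AsSignal} holds, $b_j|X_{ij}|\le\kappa$ for all $i$ and all $j\in S$, and $\bar b\sqrt n\le2^R$. With probability at least $1-7\delta$,
\[
\|\bh\|_0\le Q\qquad\text{and}\qquad\frac1n\|X(\bh-\bs)\|^2\le c\,\frac{Q^3\log p}{n}.
\]
On the same event, $\widehat S=S$ whenever $\min_{j\in S}|\bs_j|>c'\sqrt{Q^3\log p/(n\phi)}$, where $\phi=\phi_{Q+k}(X/\sqrt n)$.
\end{corollary}

When $Q=p^{o(1)}$ and $n$ is a power of $p$, the prediction error is $n^{-1+o(1)}$ for every design and every support. The standard guarantee for $\ell_1$-penalization without a design condition is of order $\|\bs\|_1\sqrt{\log p/n}$, and it does not give exact selection.

\subsection{Linear regression with corrupted covariates}

Let the covariates have covariance $\Sigma_x$, with diagonal entries at most one. Following~\cite{LohWai12}, we observe surrogates $(\widehat\Gamma,\gh)$ for $(\Sigma_x,\Sigma_x\bs)$. We assume that $\widehat\Gamma$ is independent of $\bs$ and that, with probability at least $1-\delta$,
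\begin{equation}\label{EqnSurr}
\|\widehat\Gamma-\Sigma_x\|_{\max}\le\lambda\qquad\text{and}\qquad\|\gh-\Sigma_x\bs\|_\infty\le\lambda.
\end{equation}
For sub-Gaussian data with additive covariate noise of known covariance, or with entries missing independently at a known rate, the usual surrogates satisfy these bounds with $\lambda$ of order $(1+k\bar b)\sqrt{\log(p/\delta)/n}$.

The matrix $\widehat\Gamma$ may be indefinite. As in~\cite{DatZou17}, we replace it by a nearest positive semidefinite matrix $\widetilde\Gamma$ in the maximum norm, here constrained to have diagonal entries at most one. We then use the loss $\frac12\beta^T\widetilde\Gamma\beta-\ip{\gh}{\beta}$.

\begin{corollary}\label{CorCorr}
Suppose Assumption~\ref{AsSignal} holds, take $\alpha=1$ and $\kappa=0$ in~\eqref{EqnQ}, and let $0<\phi\le\phi_{Q+k}(\Sigma_x^{1/2})$. If $2^{-R}\le\lambda\le\phi/(4(Q+k))$, then with probability at least $1-7\delta$,
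\[
\|\bh-\bs\|\le\frac{2Q^{3/2}(1+2k\bar b)\lambda}{\phi}.
\]
On the same event, $\widehat S=S$ whenever $\min_{j\in S}|\bs_j|$ exceeds twice this bound.
\end{corollary}

\subsection{Sparse changes in a Gaussian graphical model}

Let $\Theta_0\in\R^{d\times d}$ be a known positive definite matrix, which may be dense and arbitrarily ill-conditioned. For each of the $p=d(d+1)/2$ unordered positions $j$, let $E_j$ be the symmetric elementary matrix at that position, scaled so that $a_j:=\Theta_0^{-1/2}E_j\Theta_0^{-1/2}$ has unit Frobenius norm. Write $\Theta(\beta):=\Theta_0+\sum_j\beta_jE_j$ and $\Theta^*:=\Theta(\bs)$.

Suppose that $\frac12\Theta_0\preceq\Theta^*\preceq2\Theta_0$ with probability at least $1-\delta$. On this event, we observe $n$ independent draws from $N(0,(\Theta^*)^{-1})$, with sample covariance $\widehat\Sigma$. Fix a smooth function $\psi$ that equals $-\log$ on $[\frac12,2]$, such that $\frac18\le\psi''\le8$ everywhere and $\psi''=1$ outside $[0,3]$. We use the loss
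\[
\Ln(\beta)=\tfrac18\Big\{\tr\big(\widehat\Sigma\,\Theta(\beta)\big)+\tr\psi\big(\Theta_0^{-1/2}\Theta(\beta)\Theta_0^{-1/2}\big)\Big\}.
\]
When $\frac12\Theta_0\preceq\Theta(\beta)\preceq2\Theta_0$, this is an affine function of the Gaussian log likelihood.

\begin{corollary}\label{CorGraph}
Suppose Assumption~\ref{AsSignal} holds, and take $\alpha=1/64$ and $\kappa=c\bar b$ in~\eqref{EqnQ}. If $n\ge Q\log p$ and $\bar b\sqrt n\le2^R$, then with probability at least $1-7\delta$,
\[
\|\bh\|_0\le Q\qquad\text{and}\qquad\big\|\Theta_0^{-1/2}(\Theta(\bh)-\Theta^*)\Theta_0^{-1/2}\big\|_F\le c'\sqrt{\frac{Q^3\log p}{n}}.
\]
On the same event, the changed entries are recovered exactly whenever $\min_{j\in S}|\bs_j|$ exceeds twice this bound divided by $\sqrt{\phi_{Q+k}(A)}$.
\end{corollary}

\section{Discussion}\label{SecDisc}

Nonconvex penalties showed that incoherence is a limitation of the Lasso and not of efficient variable selection. Our results show that, for perturbed signals, the same is true of restricted strong convexity across a broad class of $M$-estimation problems.

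Several questions remain. We do not know whether the factor $\exp(C\log^{2/3}p)$ can be made polylogarithmic, and we have not optimized the power of $k$. Assumption~\ref{AsLoss} excludes logistic regression with unbounded linear predictors on an arbitrary design, as well as graphical models with no comparable reference matrix. It would also be interesting to know whether a fixed penalized objective has the guarantees of our procedure. Finally, efficient prediction at a fast rate for worst-case coefficients is not addressed here.

\appendix

\section{Proof of Theorem~\ref{ThmPred}}

\subsection{Choice of parameters}\label{AppParam}

Define, in order,
\begin{gather*}
B=e^{L^{2/3}},\qquad \bar q=e^{L^{1/3}},\qquad \omega=L^{-1/5},\qquad \epsilon=2^{-R-1},\qquad J=\lceil(1+L)/L^{2/3}\rceil,\\
M=kJ+1,\qquad N=R(M+1),\qquad \tau=\sqrt{2\log(2pN/\delta)},\qquad V=\sqrt{32N}/\alpha,\\
G=2(e^3k/\delta)^{12}\,\bar q^{\,12J},\qquad
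K_0=\Big(\frac{1152(1+\kappa)^2k\tau V\sqrt G\,\bar qN}{\alpha^5\theta}\Big)^2,\qquad
D=4\Big(\frac{k\tau V}{\alpha}\Big)^{1/2}(GK_0)^{1/4},\\
\chi=\frac{\alpha^2}{4BD^2\bar qN},\qquad
H=\Big\lceil\frac{10RN}{\delta\chi^2}\Big\rceil,\qquad
\sigma_\ell=2^{R-\ell}\,\frac{4N^2HL\bar q}{\alpha\delta}\,\nu .
\end{gather*}
Thus $N$ is the total number of rounds. These choices give
\begin{equation}\label{EqnParam}
\frac{72\kappa^2D^2\bar q}{\alpha^4}\le\frac{K_0}{N},\qquad
D\ge\frac{2k}{\alpha^2},\qquad K_0\ge\bar q,\qquad \bar b\le\sigma_0,\qquad \bar b\epsilon\le\sigma_R .
\end{equation}

Several inequalities below require $p\ge p_0(\alpha)$. For such $p$, we have $J\le2L^{1/3}$, and so $\bar q^{\,J}\le e^{2L^{2/3}}$. We may therefore choose $C$ in~\eqref{EqnQ} so that
\[
NH\le Q,\qquad (D\sigma_R+\nu)/\alpha\le Q\nu,
\]
and so that $Q\ge\max\{p,1/\alpha\}$ whenever $p<p_0$.

If $Q\ge p$, the unpenalized fit has error at most $\nu/\alpha$ on $\mathcal D(Q,\nu)$, by the argument for~\eqref{EqnFit} below. We assume from now on that $Q<p$. Then $p\ge p_0$, $k\le p$ and $1/\delta\le p$, so $\tau^2\le12L$. The bounds on the model size and running time follow from $|T|\le N(H-1)<Q<p$.

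\subsection{Main part of proof}

Put $\eta^*:=A\bs$. For a set $T$, let $\eta_T$ minimize $\Psi(\eta)-\ip{\nabla\Psi(\eta^*)}{\eta}$ over the span of the selected columns, and define
\[
e:=\nabla\Psi(\eta^*)-\nabla\Psi(\eta_T),\qquad
\rho:=\|P_T^\perp\eta^*\|,\qquad
\mu_j:=b_j\|r_j\|\quad(j\in S).
\]
Both $\rho$ and $\mu_j$ are nonincreasing as $T$ grows. The vector $e$ is orthogonal to the selected columns. Hence
\[
\alpha\|\eta^*-\eta_T\|^2\le\ip{e}{\eta^*-\eta_T}=\ip{e}{P_T^\perp\eta^*}\le\|\eta^*-\eta_T\|\,\rho .
\]
Since also $\rho\le\|\eta^*-\eta_T\|$, we obtain
\begin{equation}\label{EqnBasic}
\|e\|\le\|\eta^*-\eta_T\|\le\frac\rho\alpha,
\qquad\text{and}\qquad
\alpha\rho^2\le\sum_{j\in S}\bs_j\ip{e}{r_j}.
\end{equation}

The \emph{ideal procedure} is the one obtained by replacing each score $s_j$ with $\ip{e}{u_j}$. It depends on $\bs$ but not on the data. The following three lemmas are proved in the next subsections.

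\begin{lemma}\label{LemCouple}
Fix $(\bs,\gh)$ such that $\mathcal D(Q,\nu)$ holds. The actual and ideal procedures can be coupled so that they select the same sets with probability at least $1-\delta$. Moreover, for every set $T$ that either procedure can select,
\begin{equation}\label{EqnFit}
\|A\bh_T-\eta_T\|\le\nu/\alpha .
\end{equation}
\end{lemma}

\begin{lemma}\label{LemPin}
With probability at least $1-\delta$, the ideal procedure satisfies $\|\sum_j\bar w_ju_ju_j^T\|_{\mathrm{op}}\le\chi$ after step (i) of every round.
\end{lemma}

\begin{lemma}\label{LemKey}
With probability at least $1-\delta$, the ideal procedure has the following property for all $\ell\le R$ and $j\in S$. Suppose that $\rho\le2D\sigma_{\ell'}$ throughout every stage $\ell'<\ell$, and that $j$ was hit at most $J$ times during those stages. Then $\mu_j\le2\sqrt{GK_0}\,\sigma_\ell$ throughout stage $\ell$.
\end{lemma}

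Consider the ideal procedure. With probability at least $1-4\delta$, the events of Lemmas~\ref{LemPin} and~\ref{LemKey} hold, $|\bs_j|\le b_j$ for all $j\in S$, and $|\ip{\xi}{u_j}|\le\tau$ for all columns in all rounds. The last of these follows from a Gaussian tail bound and a union bound. On this event, we prove by induction that
\begin{equation}\label{EqnInd}
\rho\le D\sigma_\ell\quad\text{at the end of stage }\ell .
\end{equation}
For $\ell=0$, this holds because $\|\eta^*\|\le k\bar b\le D\sigma_0$. Suppose it holds for all earlier stages. By monotonicity, $\rho\le2D\sigma_{\ell'}$ throughout each stage $\ell'\le\ell$.

We first count hits. Consider a round in a stage $\ell'\le\ell$. Its noise level satisfies $\sigma^2\ge\sigma_{\ell'}^2/\bar q$. The weight $w_j$ can increase only if $|\ip{e}{u_j}|>\tau\sigma$. By Markov's inequality and~\eqref{EqnBasic}, the $\bar w$-measure of such columns is at most
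\[
\frac{\chi\|e\|^2}{\tau^2\sigma^2}\le\frac{4\chi D^2\bar q}{\alpha^2}=\frac1{BN}.
\]
The total weight thus grows by a factor of at most $1+1/N$ per round, and it is at most $ep$ at the end of stage $\ell$. Weights start at one and never decrease. Consequently, each column is hit at most $\log(ep)/\log B\le J$ times during the first $\ell$ stages. Lemma~\ref{LemKey} now gives $\mu_j\le2\sqrt{GK_0}\,\sigma_\ell$ throughout stage $\ell$, for all $j\in S$.

Stage $\ell$ has $kJ+1$ coarse rounds, so in one of them no member of $S$ is hit. In that round, $|\ip{e}{u_j}|\le4\tau V\sigma_\ell$ for all $j\in S$. If $\|r_j\|>\epsilon$, it follows that
\[
|\bs_j\ip{e}{r_j}|\le\mu_j|\ip{e}{u_j}|\le8\tau V\sqrt{GK_0}\,\sigma_\ell^2 .
\]
If $\|r_j\|\le\epsilon$, then $|\bs_j\ip{e}{r_j}|\le\bar b\epsilon\|e\|\le\sigma_\ell\rho/\alpha$. Substituting into~\eqref{EqnBasic} and using~\eqref{EqnParam}, we find
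\[
\alpha\rho^2\le8k\tau V\sqrt{GK_0}\,\sigma_\ell^2+\frac{k\sigma_\ell\rho}{\alpha}
\le\frac\alpha2\big(D^2\sigma_\ell^2+D\sigma_\ell\rho\big).
\]
This forces $\rho\le D\sigma_\ell$, and monotonicity gives~\eqref{EqnInd}.

By Lemma~\ref{LemCouple}, outside a further event of probability $\delta$, either $\mathcal D(Q,\nu)$ fails or the actual procedure ends with the same set $T$. In the latter case, \eqref{EqnBasic}, \eqref{EqnFit} and~\eqref{EqnInd} yield
\[
\|A(\bh-\bs)\|\le(D\sigma_R+\nu)/\alpha\le Q\nu ,
\]
which proves the theorem. \qed

\subsection{Proof of Lemma~\ref{LemCouple}}

By~\eqref{EqnLoss},
\[
\nabla\Ln(\beta)=A^T\big(\nabla\Psi(A\beta)-\nabla\Psi(\eta^*)\big)+\nabla\Ln(\bs).
\]
Write $\widehat\eta=A\bh_T$, and choose $v$ supported on $T$ with $Av=\widehat\eta-\eta_T$. The optimality conditions for $\bh_T$ and $\eta_T$ give
\[
\alpha\|Av\|^2\le\ip{\nabla\Psi(\widehat\eta)-\nabla\Psi(\eta_T)}{Av}=-\ip{\nabla\Ln(\bs)}{v}\le\nu\|Av\|,
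\]
which is~\eqref{EqnFit}. For $u_j\ne0$, the same gradient formula gives
\[
s_j-\ip{e}{u_j}=\ip{\nabla\Psi(\eta_T)-\nabla\Psi(\widehat\eta)}{u_j}-\frac{\ip{\nabla\Ln(\bs)}{v_j}}{\|Av_j\|}.
\]
Since $\|v_j\|_0\le NH\le Q$, the actual and ideal scores at a common set $T$ differ by at most $2\nu/\alpha$.

Run the two procedures with the same variables $h$, $q$ and $\xi$, and couple each pair of index draws maximally. Suppose all draws have agreed so far. The function $\varphi$ is $1$-Lipschitz and every noise level is at least $\sigma_R/\bar q$, so the two values of each $\log w_j$ differ by at most
\[
\zeta:=\frac{2NL\bar q\,\nu}{\alpha\sigma_R}.
\]
The two sampling distributions are then within total variation distance $1-e^{-2\zeta}\le2\zeta$. There are at most $NH$ draws, and $2\zeta NH=\delta$. \qed

\subsection{Proof of Lemma~\ref{LemPin}}

Condition on the state at the start of a round. This fixes $\bar w$. Consider the potential
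\[
\Phi(T):=\sum_j\bar w_j\log(\|r_j\|^2+\epsilon^2),
\]
whose values lie in an interval of length at most $2R+3$. Drawing index $i$ reduces $\|r_j\|^2$ by $\ip{r_j}{u_i}^2$; this also holds when $i$ is skipped, since then $u_i=0$. Hence $\log(\|r_j\|^2+\epsilon^2)$ decreases by at least
\[
\frac{\ip{r_j}{u_i}^2}{\|r_j\|^2+\epsilon^2}\ge\frac12\ip{u_j}{u_i}^2 .
\]
Let $W=\sum_j\bar w_ju_ju_j^T$. One draw reduces $\Phi$ by at least $\frac12\|W\|_F^2$ in conditional expectation. Sum this inequality over $H$ successive draws. Since $h$ is uniform on $\{0,\dots,H-1\}$, the matrix obtained after $h$ draws satisfies
\[
\E\|W\|_F^2\le\frac{2(2R+3)}{H}\le\frac{10R}{H}\le\frac{\delta\chi^2}{N}.
\]
Markov's inequality and a union bound over the rounds complete the proof. \qed

\subsection{Proof of Lemma~\ref{LemKey}}

Fix $j\in S$, and write $t:=\bs_j/b_j$ and $\mu:=\mu_j$. For a density $g$ on $\R$, let $\mathcal I(g):=4\int((\sqrt g)')^2$ be its Fisher information. The argument uses Lemmas~\ref{LemFisher} and~\ref{LemTwo} from Appendix~\ref{AppAux}.

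\paragraph{The filtration.} At the outset, we reveal the other coordinates of $\bs$. We also reveal the auxiliary observation
\[
U:=t+c_w\zeta,\qquad c_w:=\frac{\alpha^2}{8(1+\kappa)},
\]
where $\zeta$ is independent with density $\cos^2(\pi z/2)$ on $[-1,1]$. During the run, we reveal the variables $h$ and $q$, the sampled indices, and the vector $e/\sigma+\xi$ of each round.

The weights are functions of what has been revealed. Therefore the sampled indices, $h$ and $q$ do not change the conditional law of $t$; only the vectors $e/\sigma+\xi$ do. Let $\mathcal I$ be the Fisher information of the current conditional density of $t$. This density is supported on the window $\mathcal W:=[U-c_w,U+c_w]$. By Assumption~\ref{AsSignal} and Lemma~\ref{LemFisher}(b), its initial value satisfies
\begin{equation}\label{EqnInit}
\E\,\mathcal I\le\theta^{-2}+\pi^2/c_w^2\le K_0 .
\end{equation}

For the current set $T$, regard $e$ and $\rho$ as functions of $t$, and put $\underline\rho:=\min_{t'\in\mathcal W}\rho(t')$. Both $\mu$ and $\underline\rho$ are determined by the revealed information. The function $\rho(\cdot)$ is $\mu$-Lipschitz, so $\kappa\rho(t')\le\kappa\underline\rho+\alpha^2\mu/4$ on $\mathcal W$. Lemma~\ref{LemTwo} then gives, for $t',t''\in\mathcal W$,
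\begin{align}
\|e(t')-e(t'')\|^2&\le\Big(\frac{8\mu^2}{\alpha^2}+\frac{18\kappa^2\underline\rho^2}{\alpha^4}\Big)|t'-t''|^2,\label{EqnLip}\\
|\ip{e(t')-e(t'')}{u_j}|&\ge\frac{\alpha\mu}{2}|t'-t''|\qquad\text{if }u_j\ne0\text{ and }\mu\ge4\kappa\underline\rho/\alpha^2 .\label{EqnSlope}
\end{align}

\paragraph{The potential.} Let $Y$ start at $K_0$ and increase by $\mu^2/\sigma_\ell^2$ in the fine round of each stage $\ell$. Define
\[
K:=\mathcal I+Y,\qquad Z:=K^{1/12}\,\bar q^{\,-\mathcal N},
\]
where $\mathcal N$ counts the fine rounds so far in which $j$ was hit. Because $\mu$ is nonincreasing and $\mu\le\bar b\le\sigma_0$, at every time in stage $\ell$ we have
\begin{equation}\label{EqnMuY}
\mu^2\le4Y_\ell\,\sigma_\ell^2\le4K\sigma_\ell^2 ,
\end{equation}
where $Y_\ell$ is the value of $Y$ at the start of the stage.

Call a round in stage $\ell$ \emph{regular} if $\underline\rho\le2D\sigma_\ell$ after step (i). We freeze $Z$ just before the first irregular round. In a regular round at noise level $\sigma$, Lemma~\ref{LemFisher}(b), \eqref{EqnLip} and~\eqref{EqnParam} show that the conditional expected increase of $\mathcal I$ is at most
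\begin{equation}\label{EqnIncr}
\frac{8\mu^2}{\alpha^2\sigma^2}+\frac{72\kappa^2D^2\bar q}{\alpha^4}\le\frac{8\mu^2}{\alpha^2\sigma^2}+\frac KN .
\end{equation}
Below, $K_+$ and $Z_+$ denote values after a regular round. Expectations are conditional on the information available after its step (i).

\paragraph{Coarse rounds.} Here $\sigma=V\sigma_\ell$. By~\eqref{EqnMuY}, the bound~\eqref{EqnIncr} is at most $2K/N$. Jensen's inequality gives
\begin{equation}\label{EqnCoarse}
\E Z_+\le(1+2/N)Z .
\end{equation}

\paragraph{Fine rounds.} Put $y_0:=\mu^2/(K\sigma_\ell^2)\le4$, $y:=y_0q$ and $c_\alpha:=9/\alpha^2$. The noise level satisfies $\mu^2/\sigma^2=yK$. Adding the increase of $Y$ to~\eqref{EqnIncr}, we obtain
\begin{equation}\label{EqnKplus}
\E[K_+\mid q]\le(1+1/N)(1+c_\alpha y)K .
\end{equation}

Suppose first that $y\ge L^2$. Then $\mu^2\ge K_0\sigma_\ell^2/\bar q$. By~\eqref{EqnParam} and regularity, this implies $\mu\ge4\kappa\underline\rho/\alpha^2$. It also implies $\|r_j\|\ge\sigma_R/\bar b\ge2^{-R}>\epsilon$. Thus~\eqref{EqnSlope} applies. For each value of $\xi$, the points $t\in\mathcal W$ at which $j$ is not hit form a set of diameter at most $12\tau\sigma/(\alpha\mu)$. Since $\xi$ is independent of $t$, Lemma~\ref{LemFisher}(a) yields
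\[
\PP(j\text{ is not hit}\mid q)\le\frac{6\tau\sigma\sqrt{\mathcal I}}{\alpha\mu}\le\frac{6\tau}{\alpha\sqrt y}.
\]
We apply H\"older's inequality on this event and Jensen's inequality on its complement. Together with~\eqref{EqnKplus}, they give
\[
\frac{\E[Z_+\mid q]}{(1+1/N)Z}\le(1+c_\alpha y)^{1/12}\Big\{\Big(\frac{6\tau}{\alpha\sqrt y}\Big)^{11/12}+\frac1{\bar q}\Big\}\le\frac12 .
\]
For the last step, recall that $\tau^2\le12L$ and $L^2\le y\le4\bar q$. The two terms are then $O(L^{-7/24})$ and $O(\bar q^{\,-11/12})$, with constants depending only on $\alpha$.

For $y<L^2$, we simply apply Jensen's inequality to~\eqref{EqnKplus}. In all cases, $\E[Z_+\mid q]\le(1+1/N)(1+g(y))Z$, where
\[
g(y):=\begin{cases}c_\alpha y&\text{if }y\le1,\\ c_\alpha L^{1/6}&\text{if }1<y<L^2,\\ -1/2&\text{if }y\ge L^2.\end{cases}
\]

We now average over $q$. If $y_0=0$, then $g(y)=0$. Otherwise, $y_0q^\circ$ has density $\omega y_0^\omega y^{-\omega-1}$ on $[y_0,\infty)$, so
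\[
\E g(y_0q^\circ)\le y_0^\omega\Big\{\frac{c_\alpha\omega}{1-\omega}+2c_\alpha\omega L^{1/6}\log L-\frac12L^{-2\omega}\Big\}\le0 .
\]
The last inequality holds for $p\ge p_0$ because $\omega=L^{-1/5}$. Truncation changes $q^\circ$ with probability $\bar q^{\,-\omega}=\exp(-L^{2/15})$. Hence
\[
\E g(y)\le\big(c_\alpha L^{1/6}+\tfrac12\big)\exp(-L^{2/15})\le1/R
\]
for $p\ge p_0$, and therefore
\begin{equation}\label{EqnFine}
\E Z_+\le(1+1/N)(1+1/R)Z .
\end{equation}

\paragraph{Conclusion.} The product of the factors in~\eqref{EqnCoarse} and~\eqref{EqnFine} over all rounds is at most $e^3$. Dividing $Z$ by the partial products gives a nonnegative supermartingale. By~\eqref{EqnInit}, its initial mean is at most $(2K_0)^{1/12}$. The maximal inequality shows that, with probability at least $1-\delta/k$,
\[
Z\le e^3(2K_0)^{1/12}k/\delta\qquad\text{at all times.}
\]

Work on this event and assume the hypotheses of the lemma. The true value of $t$ lies in $\mathcal W$, so $\underline\rho\le\rho$ and every round before stage $\ell$ is regular. Also $\mathcal N\le J$ at the start of stage $\ell$. It follows that
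\[
Y_\ell\le2K_0(e^3k/\delta)^{12}\,\bar q^{\,12J}=GK_0 ,
\]
and~\eqref{EqnMuY} gives $\mu\le2\sqrt{GK_0}\,\sigma_\ell$. A union bound over $j\in S$ completes the proof. \qed

\section{Proof of Theorem~\ref{ThmSupp}}

When the conclusion of Theorem~\ref{ThmPred} holds, the vector $\bh-\bs$ has at most $Q+k$ nonzero entries. Hence $\sqrt\phi\,\|\bh-\bs\|\le Q\nu$, which is part (a). Under the condition of part (b), we have $|\bh_j|>Q\nu/\sqrt\phi$ for $j\in S$, and $|\bh_j|\le Q\nu/\sqrt\phi$ for $j\notin S$. Thus $\widehat S=S$. The minimizer of $\Ln$ on $S$ is unique because $\phi>0$. \qed

\section{Proofs of corollaries}

\subsection{Proof of Corollary~\ref{CorGLM}}

Take $A=X/\sqrt n$, $\Psi(\eta)=\frac1n\sum_i\psi(\sqrt n\,\eta_i)$ and $\gh=X^Ty/n$. The Hessian of $\Psi$ is diagonal with entries $\psi''(\sqrt n\,\eta_i)$, so Assumption~\ref{AsLoss} holds.

On the event $\|X\bs\|_\infty\le M_0$, we have $\ip{\nabla\Ln(\bs)}{v}=-\ip{\varepsilon}{Av}/\sqrt n$, where $\varepsilon=y-\E[y\mid\bs]$. Let $s=\min\{\lfloor Q\rfloor,p\}$. There are at most $p^s$ spans of $s$ columns, and the unit sphere of each has a $\frac12$-net with at most $5^s$ points. Conditionally on $\bs$, a union bound gives
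\[
\sup_{\|v\|_0\le s,\ \|Av\|=1}|\ip{\varepsilon}{Av}|^2\le8\big(s\log(5p)+\log(1/\delta)\big)
\]
with probability at least $1-\delta$. Since $Q\ge1/\delta$, the event $\mathcal D(Q,\nu)$ holds with probability at least $1-2\delta$ for $\nu=c\sqrt{Q\log p/n}$. We may take $\nu\ge n^{-1/2}$, so the range condition holds. Theorems~\ref{ThmPred} and~\ref{ThmSupp} give the result. \qed

\subsection{Proof of Corollary~\ref{CorCorr}}

Condition on $\widehat\Gamma$, which does not change the law of $\bs$. Take $A=\widetilde\Gamma^{1/2}$ and $\Psi(\eta)=\frac12\|\eta\|^2$. Suppose~\eqref{EqnSurr} holds and $\|\bs\|_1\le k\bar b$; these events together have unconditional probability at least $1-2\delta$.

The matrix $\Sigma_x$ is feasible in the definition of $\widetilde\Gamma$, so $\|\widetilde\Gamma-\Sigma_x\|_{\max}\le2\lambda$. It follows that
\[
\phi_{Q+k}(A)\ge\phi-2(Q+k)\lambda\ge\phi/2,
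\qquad
\|\nabla\Ln(\bs)\|_\infty=\|\widetilde\Gamma\bs-\gh\|_\infty\le(1+2k\bar b)\lambda .
\]
For $Q$-sparse $v$, we have $\|v\|_1\le\sqrt{2Q/\phi}\,\|Av\|$. Hence $\mathcal D(Q,\nu)$ holds with $\nu=(1+2k\bar b)\lambda\sqrt{2Q/\phi}$. Since $\phi\le1$, we also have $\bar b/\nu\le1/\lambda\le2^R$. Apply Theorem~\ref{ThmSupp} conditionally on $\widehat\Gamma$, and then average over $\widehat\Gamma$. \qed

\subsection{Proof of Corollary~\ref{CorGraph}}

Identify $\R^m$ with the symmetric matrices under the Frobenius inner product. Up to an additive constant, the loss has the form~\eqref{EqnLoss} with $\Psi(\eta)=\frac18\tr\psi(I+\eta)$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\Lambda=I+\eta$. By the Daleckii--Krein formula~\cite[Theorem V.3.3]{Bha97}, the Hessian of $8\Psi$ acts in the eigenbasis of $\Lambda$ by multiplying entry $(i,i')$ by $\int_0^1\psi''(s\lambda_i+(1-s)\lambda_{i'})\,ds$. This gives $\frac1{64}I\preceq\nabla^2\Psi\preceq I$. Since $\psi''-1$ is smooth and compactly supported, we can write $\psi''(x)=1+\int e^{\mathrm{i}ux}g(u)\,du$ for a Schwartz function $g$. Then
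\[
8\nabla^2\Psi(\eta)[\Delta]=\Delta+\int\!\!\int_0^1e^{\mathrm{i}us\Lambda}\,\Delta\,e^{\mathrm{i}u(1-s)\Lambda}\,ds\,g(u)\,du .
\]
For symmetric $\Lambda$ and $\Lambda'$, we have $\|e^{\mathrm{i}u\Lambda}-e^{\mathrm{i}u\Lambda'}\|_{\mathrm{op}}\le|u|\,\|\Lambda-\Lambda'\|_{\mathrm{op}}$. Therefore the Hessian is Lipschitz in $\|\eta\|_{\mathrm{op}}$ with constant at most $\int|ug(u)|\,du$. As $\|b_ja_j\|_{\mathrm{op}}\le\bar b$, Assumption~\ref{AsLoss} holds with $\kappa=c\bar b$.

Now suppose $\frac12\Theta_0\preceq\Theta^*\preceq2\Theta_0$, and put $\Sigma^*=(\Theta^*)^{-1}$ and $E_v=\sum_jv_jE_j$. Then
\[
8\ip{\nabla\Ln(\bs)}{v}=\tr\big((\widehat\Sigma-\Sigma^*)E_v\big).
\]
This is an average of $n$ independent centered Gaussian quadratic forms. Each has sub-exponential norm at most a constant multiple of $\|(\Sigma^*)^{1/2}E_v(\Sigma^*)^{1/2}\|_F\le2\|Av\|$. Apply Bernstein's inequality over the nets used for Corollary~\ref{CorGLM}. Since $n\ge Q\log p$, the event $\mathcal D(Q,\nu)$ holds with conditional probability at least $1-\delta$ for $\nu=c'\sqrt{Q\log p/n}$. Theorems~\ref{ThmPred} and~\ref{ThmSupp} complete the proof. \qed

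\section{Auxiliary results}\label{AppAux}

\subsection{Fisher information}

Part (b) of the next lemma is the identity behind the van Trees inequality~\cite{GilLev95}.

\begin{lemma}\label{LemFisher}
Let $t$ have a density $g$ with $\sqrt g\in H^1(\R)$.
\begin{enumerate}
\item[(a)] $\sup g\le\frac12\sqrt{\mathcal I(g)}$.
\item[(b)] Let $g_O$ be the conditional density of $t$ given an observation $O$. If $O=t+c_w\zeta$, with $\zeta$ as in the proof of Lemma~\ref{LemKey}, then $\E\,\mathcal I(g_O)=\mathcal I(g)+\pi^2/c_w^2$. If $O=F(t)+\xi$, where $\xi$ is an independent standard Gaussian vector and $F$ is $\Lambda$-Lipschitz on an interval containing the support of $g$, then $\E\,\mathcal I(g_O)\le\mathcal I(g)+\Lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (a), the Cauchy--Schwarz inequality gives
\[
2\sup g\le\int|g'|=2\int\sqrt g\,|(\sqrt g)'|\le\sqrt{\mathcal I(g)} .
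\]
For part (b), let $P(o\mid t)$ be the density of the observation. In both cases, $\sqrt{P(o\mid\cdot)}$ is bounded and Lipschitz on an interval containing the support of $g$, so $\sqrt{g_O}\in H^1(\R)$. By Bayes' formula,
\[
\E\,\mathcal I(g_O)=4\iint\Big(\partial_t\sqrt{g(t)P(o\mid t)}\Big)^2\,do\,dt
=\mathcal I(g)+\int g(t)\Big\{4\int\big(\partial_t\sqrt{P(o\mid t)}\big)^2do\Big\}dt .
\]
The cross term vanishes because $\int P(o\mid t)\,do=1$ for all $t$. The expression in braces equals $\pi^2/c_w^2$ in the first case and $\|F'(t)\|^2$ in the second.
\end{proof}

\subsection{Sensitivity of the residual}

\begin{lemma}\label{LemTwo}
Fix $T$, $j\in S$ and the other coordinates of $\bs$. Regard $e$ and $\rho$ as functions of $t=\bs_j/b_j$. For all $t$ and $t'$,
\[
\|e(t)-e(t')\|\le\Big(\frac{\mu_j}{\alpha}+\frac{3\kappa\rho(t')}{\alpha^2}\Big)|t-t'| .
\]
If $r_j\ne0$, then also
\[
\frac{|\ip{e(t)-e(t')}{r_j}|}{\|r_j\|}\ge\Big(\alpha\mu_j-\frac{\kappa\rho(t')}{\alpha}\Big)|t-t'| .
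\]
\end{lemma}

\begin{proof}
Let $\Delta(t):=\eta^*(t)-\eta_T(t)$, and define
\[
F(\eta,u):=\nabla\Psi(\eta)-\nabla\Psi(\eta-u)=\int_0^1\nabla^2\Psi(\eta-su)\,ds\;u .
\]
Then $e(t)=F(\eta^*(t),\Delta(t))$. Put $x:=\Delta(t)-\Delta(t')$ and $a:=\mu_j|t-t'|$. Changing the two arguments of $F$ one at a time gives
\[
e(t)-e(t')=Wx+y,\qquad\alpha I\preceq W\preceq I,\qquad
\|y\|\le\kappa|t-t'|\,\|\Delta(t')\|\le\frac{\kappa\rho(t')}{\alpha}|t-t'| ,
\]
by Assumption~\ref{AsLoss} and~\eqref{EqnBasic}. We have $P_T^\perp x=(t-t')b_jr_j$, so $\|x\|\ge a$. Both $e(t)$ and $e(t')$ are orthogonal to the selected columns. Hence
\begin{equation}\label{EqnMono}
\|x\|\big(\alpha\|x\|-\|y\|\big)\le\ip{e(t)-e(t')}{x}=(t-t')b_j\ip{e(t)-e(t')}{r_j}.
\end{equation}

The right side of~\eqref{EqnMono} is at most $a(\|x\|+\|y\|)\le\|x\|(a+\|y\|)$. Thus $\alpha\|x\|\le a+2\|y\|$, and
\[
\|e(t)-e(t')\|\le\|x\|+\|y\|\le(a+3\|y\|)/\alpha .
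\]
This is the first claim. For the second, we may assume $\alpha a>\|y\|$, since otherwise its right side is nonpositive. The left side of~\eqref{EqnMono} is then at least $a(\alpha a-\|y\|)$, and dividing by $a$ gives the claim.
\end{proof}

\end{document}
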